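\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathrm{Vert}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vertical surface area by integration by parts]{Vertical surface area in warped products by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Howe proved that the vertical fibers of a warped product with product density minimize vertical surface area, and are uniquely isoperimetric, when their area is a convex function of volume and certain conditions hold at the two ends. We give a short proof. One integration by parts along each horizontal line expresses the excess vertical area of a competitor as a sum of two non-negative terms. This identity serves for all three cases of the theorem and for uniqueness. It also shows that the limit hypotheses can be dropped when both ends have infinite volume. We deduce the corresponding results for spheres in $\R^n-\{0\}$ with radial density.
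\end{abstract}

\maketitle

\emph{MSC Classification: 53A10, 49Q20. Key words: manifolds with density, isoperimetric, warped product, vertical surface area, calibration.}

\tableofcontents

\section{Introduction}

Let $L$ be a connected Riemannian manifold of dimension $n-1$ and let $Z=(A,B)$ be an interval, possibly unbounded. Give $M=Z\times_gL$ the metric $dr^2+g(r)^2dl^2$, and weight surface area by $\Psi_S(r)\Phi(l)$ and volume by $\Psi_V(r)\Phi(l)$, all four functions being positive and continuous. We are concerned with the following question.

\begin{problem*}
When does a vertical fiber $\{r\}\times L$ have less weighted area than every other hypersurface enclosing the same weighted volume?
\end{problem*}

Area and volume are weighted unless we say otherwise. Regions are identified when they differ by a null set, and a region of least boundary area for its volume is called isoperimetric.

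The best known instance is $\R^n$ with a single smooth, radial, log-convex density. There the optimality of centered balls is the Log-Convex Density Conjecture \cite{RCBM}, proved by Chambers \cite{Chambers}. Howe \cite{Howe} found a different sufficient condition, which allows singular and unequal densities and an arbitrary fiber: the area $F$ of a fiber should be a convex function of the volume $v$ swept out by the fibers. With suitable behavior at the ends of $Z$, fibers then minimize even the following smaller quantity.

\begin{defn}[{\cite[Def.~1.2]{Howe}}]
The \emph{vertical surface area} $|H|_{\V}$ of a rectifiable hypersurface $H\subset M$ is the integral of $|\vec n\cdot\partial_r|$ with respect to weighted area on $H$, where $\vec n$ is the unit normal. It is at most the area $|H|$.
\end{defn}

We reprove Howe's main theorem \cite[Thm.~2.8]{Howe}, stated below as Theorem \ref{thm:main}. Let $u$ be the signed indicator function of the region between a competitor $H$ and the fiber at $v_0$, and let $H^-$ be the part of $H$ whose outward normal points toward $A$. If $m$ is the slope of a support line of $F$ at $v_0$, we show that
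\[
|H|_{\V}-F(v_0)=2|H^-|_{\V}+\int_M (F'-m)\,u\,dV .
\]
The factors $F'-m$ and $u$ both change sign at $v_0$, so the right side is non-negative.

The proof in \cite{Howe} develops the method of Betta \emph{et al.} \cite{BBMP} and D\'iaz \emph{et al.} \cite[Sec.~7]{DHHT}. It builds a height function over $L$, locates it between the extreme points of $H$ on each horizontal line, and applies Jensen's inequality. The three cases are reduced to this situation separately, with a truncation at an end of finite volume. The case of finite total volume also uses existence of isoperimetric regions in $L$ and continuity of its isoperimetric profile. Kwong \cite{Kwong} later used Jensen's inequality for bounded Lipschitz domains over a compact fiber. We keep from \cite{Howe} the volume coordinate and the slicing by horizontal lines, and need none of these other steps.

The idea behind our identity is calibration by a radial vector field, which is well known in special cases. Kolesnikov and Zhdanov \cite{KZ} used it for large balls, and Brasco, De Philippis and Ruffini \cite{BDR} for a stability estimate. The closest argument is that of Alvino \emph{et al.} \cite[Sec.~5.1]{ABCMP}, who reproved Howe's result for power densities on $\R^n$ by the divergence theorem on smooth bounded sets, the Hardy--Littlewood inequality, and approximation. Bartoli and Saracco \cite[Sec.~5]{BS} have recently used a calibration for negative powers on cones. The sign argument above is the usual proof of the bathtub principle \cite[Thm.~1.14]{LL}. What we add is to integrate by parts \emph{on one line at a time}. There $u$ is an integrable step function with integer values, so at an end of infinite volume the boundary term is exactly zero along a sequence. No cutoff or approximation is then needed, however fast $F$ grows and however far $H$ extends. As a by-product, the limit conditions in the third case of the theorem turn out to be unnecessary, a point left open in \cite[Rem.~2.7]{Howe}.

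Section \ref{sec:warped} contains the proof, and Section \ref{sec:radial} specializes to $\R^n-\{0\}$. No result of the papers just mentioned is used. Beyond the divergence theorem, our only tool from geometric measure theory is the slicing of functions of bounded variation by lines.

\section{An identity for vertical surface area in warped products}\label{sec:warped}

As in \cite{Howe}, we assume that fibers have finite area. After multiplying $\Phi$ by a constant, $d\mu=\Phi\,dL$ is a probability measure on $L$. Define the volume coordinate $v$ and the fiber area $F$ by
\[
dv=\Psi_V(r)g(r)^{n-1}dr,\qquad F(v)=\Psi_S(r)g(r)^{n-1}.
\]
Then $dV=dv\,d\mu$, and $v$ ranges over an interval $(\alpha,\beta)$. If $\alpha$ is finite we take $\alpha=0$.

Hypersurfaces are oriented and rectifiable, with locally finite area, and may carry integer multiplicities. Let $\sigma$ and $\nu=(\nu_r,\nu_L)$ be the area measure and unit normal of $H$ in the unweighted product metric $dr^2+dl^2$. Then
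\begin{equation}\label{eq:areas}
|H|=\int_H F\Phi\sqrt{\nu_r^2+g^{-2}|\nu_L|^2}\,d\sigma,
\qquad
|H|_{\V}=\int_H F\Phi\,|\nu_r|\,d\sigma .
\end{equation}
We write $H^-$ for the part of $H$ where $\nu_r<0$. We say that $H$ \emph{bounds} a locally integrable, integer-valued function $w$ if the divergence theorem
\begin{equation}\label{eq:div}
\int_M w\dv X\,dr\,dL=\int_H X\cdot\nu\,d\sigma
\end{equation}
holds in the product metric for all smooth, compactly supported vector fields $X$. The boundary $\partial R$ of a region $R$ is the hypersurface bounding $\chi_R$. (It lies in the topological boundary, so our lower bounds apply to that as well.)

Equation \eqref{eq:div} says that $w\in BV_{loc}$ and $Dw=-\nu\sigma$. The slicing theorem \cite[Sec.~3.11]{AFP} states that $w(\cdot,l)\in BV_{loc}(Z)$ for almost every $l$, and that the measures $D_rw$ and $|D_rw|$ are the integrals over $L$ of the derivatives of these slices and of their total variations. Having integer values, such a slice is a step function with locally finitely many jumps. We take it to be right-continuous, regard it as a function of $v$, and let $j(v)=w(v,l)-w(v-,l)$ be its jump at $v$. With $j^+=\max(j,0)$, we obtain
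\begin{equation}\label{eq:slice}
|H|_{\V}=\int_L\sum_v F|j|\,d\mu,
\qquad
|H^-|_{\V}=\int_L\sum_v Fj^+\,d\mu .
\end{equation}

\begin{defn}\label{def:net}
A hypersurface $H$ \emph{bounds net volume zero with the fiber at $v_0$} if it bounds a function $w$ such that $u=w-\chi_{\{v<v_0\}}$ satisfies
\[
\int_M|u|\,dV<\infty,\qquad \int_M u\,dV=0,\qquad (v-v_0)\,u\geq0 .
\]
\end{defn}

The last condition says that the signed region $u$ counts positively beyond the fiber and negatively before it. It is automatic when $w=\chi_R$; see also Remark \ref{rem:conventions}. In particular, when $\alpha=0$ the definition covers the boundary of every region of volume $v_0$.

\begin{lem}\label{lem:identity}
Let $F$ be convex, with a support line of slope $m$ at $v_0$. Let $H$ bound net volume zero with the fiber at $v_0$, and suppose that on almost every horizontal line
\begin{equation}\label{eq:ends}
\liminf_{v\to\alpha}F|u|=\liminf_{v\to\beta}F|u|=0 .
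\end{equation}
Then
\begin{equation}\label{eq:identity}
|H|_{\V}=F(v_0)+2|H^-|_{\V}+\int_M(F'-m)\,u\,dV\;\geq\;F(v_0).
\end{equation}
Moreover, $|H|=F(v_0)$ only if $H$ is the fiber at $v_0$, with $w=\chi_{\{v<v_0\}}$.
\end{lem}

\begin{proof}
By convexity $F'-m$ has the sign of $v-v_0$, so $(F'-m)u\geq0$ almost everywhere.

On almost every line, $u$ is an integrable step function whose jumps are those of $w$ together with an extra $+1$ at $v_0$. For $s<v_0<t$, integration by parts gives
\[
\big[Fu\big]_s^t=\int_s^tF'u\,dv+\sum_{s<v\leq t}Fj+F(v_0).
\]
Since $|j|=2j^+-j$, this can be written
\[
\sum_{s<v\le t}F|j|=F(v_0)+2\sum_{s<v\le t}Fj^++\int_s^t(F'-m)u\,dv+m\int_s^tu\,dv-\big[Fu\big]_s^t .
\]
Let $s\to\alpha$ and $t\to\beta$ along sequences on which $Fu\to0$. The last term vanishes in the limit, the one before it converges because $u$ is integrable, and the others converge monotonically. Now integrate over $L$. By \eqref{eq:slice} and $\int_Mu\,dV=0$, the result is \eqref{eq:identity}.

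If $|H|=F(v_0)$, then $|H|=|H|_{\V}$ and $|H^-|_{\V}=0$. The first equality gives $\nu_L=0$ by \eqref{eq:areas}, so $w$ depends only on $v$, as $L$ is connected. The second says that $w$ is non-increasing. Since $w\leq1$ before $v_0$ and $w\geq0$ beyond it, $w=\chi_{\{v<b\}}$ for some $b\in[\alpha,\beta]$. Finally $0=\int_Mu\,dV=b-v_0$.
\end{proof}

Condition \eqref{eq:ends} will be immediate except at an end where the volume is finite and the fibers do not shrink. The next lemma deals with such an end.

\begin{lem}\label{lem:end}
Suppose that $F$ has a positive lower bound near $\beta$ and that $\int^B\Psi_Sg^{n-2}\,dr=\infty$. If $|\partial R|<\infty$, then as $r\to B$ either almost every horizontal line is eventually outside $R$, or almost every horizontal line is eventually inside $R$.
\end{lem}

\begin{proof}
By \eqref{eq:slice}, almost every line has only finitely many jumps near $B$. Hence $\chi_R(r,l)$ is eventually equal to $\chi_S(l)$, for some measurable $S\subset L$. For a smooth, compactly supported vector field $Y$ on $L$, bounded convergence gives
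\[
J(r):=\int_L\chi_R(r,l)\dv Y\,dL\;\longrightarrow\;\int_S\dv Y\,dL\qquad(r\to B).
\]
Let $\zeta\in C_c^\infty(Z)$ satisfy $0\leq\zeta\leq\Psi_Sg^{n-2}=F/g$. Taking $X=\zeta Y$ in \eqref{eq:div} and using \eqref{eq:areas}, we find
\[
\Big|\int_Z\zeta J\,dr\Big|=\Big|\int_{\partial R}\zeta\,Y\cdot\nu_L\,d\sigma\Big|\leq\max_L\frac{|Y|}{\Phi}\cdot|\partial R| .
\]
By hypothesis $\zeta$ can be supported arbitrarily close to $B$ and have arbitrarily large integral, so the limit of $J$ must be $0$. Thus $\int_S\dv Y\,dL=0$ for every $Y$, and $\chi_S$ is almost everywhere constant on the connected manifold $L$.
\end{proof}

We can now prove Howe's theorem.

\begin{thm}[{cf.\ \cite[Thm.~2.8]{Howe}}]\label{thm:main}
Suppose that the fibers of $M$ have finite area and that this area $F$ is a convex function of the volume coordinate $v\in(\alpha,\beta)$.
\begin{enumerate}
\item Suppose $(\alpha,\beta)=(0,\infty)$ and $F(0+)=0$. Then every region $R$ of volume $V\in(0,\infty)$ has $|\partial R|_{\V}\geq F(V)$, and $\{v<V\}$ is the only isoperimetric region of that volume.
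\item Suppose $(\alpha,\beta)=(0,T)$ with $T<\infty$, $F(0+)=0$, and $\int^B\Psi_Sg^{n-2}\,dr=\infty$. Then every region $R$ of volume $V\in(0,T/2]$ and finite surface area has $|\partial R|_{\V}\geq F(V)$. The isoperimetric regions are exactly the sets $\{v<V\}$ with $V\leq T/2$ and their complements.
\item Suppose $(\alpha,\beta)=\R$. Then every hypersurface $H$ bounding net volume zero with the fiber at $v_0$ has $|H|_{\V}\geq F(v_0)$, and only the fiber itself has $|H|=F(v_0)$.
\end{enumerate}
The same statements hold with the two ends of $Z$ interchanged.
\end{thm}

\begin{proof}
We check \eqref{eq:ends}, taking $v_0=V$ and $w=\chi_R$ in (1) and (2). It holds at an end of infinite volume, because an integrable, integer-valued function on a half-line has zeros arbitrarily far out. It holds at $\alpha=0$, because $|u|\leq1$ and $F\to0$. So (1) and (3) follow from Lemma \ref{lem:identity}.

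In (2), $F$ is positive and convex with $F(0+)=0$, hence strictly increasing, and Lemma \ref{lem:end} applies. If almost every line is eventually outside $R$, then \eqref{eq:ends} holds at $\beta$ too, and Lemma \ref{lem:identity} applies to $R$. Otherwise it applies to the complement, with $v_0=T-V$, and gives
\[
|\partial R|_{\V}\geq F(T-V)\geq F(V),
\]
where the last inequality is strict unless $V=T/2$. Thus $|\partial R|=F(V)$ only when $R=\{v<V\}$, or $V=T/2$ and $R=\{v>T/2\}$. Volumes above $T/2$ follow by taking complements. To interchange the ends, replace $r$ by $-r$.
\end{proof}

\begin{rem}\label{rem:conventions}
Howe's statement of (3) also requires $F$ to have positive limits at both ends, which we have not needed. On the other hand, we have made explicit two conventions that are tacit in \cite{Howe}. The theorem is false without either of them.

The first is that $L$ is connected. If $L$ consists of two equal circles, the product of $Z$ with one of them has half the volume and no boundary, contrary to (2). We used connectedness only for (2) and for uniqueness.

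The second is the sign condition in Definition \ref{def:net}, which the proof of \cite[Lem.~2.4]{Howe} uses when it places the positive and negative parts of the region on their respective sides of the fiber. Take $\R\times S^1$ with a circle of length $1$, $g=\Phi=\Psi_V=1$, $\Psi_S=1+r^2$, and $v=r$. For $v_0=6$, the signed region $u=\chi_{\{-3<r<1\}}-\chi_{\{2<r<6\}}$ has integral zero but violates the sign condition. The corresponding $H$ consists of the circles $r=-3,1,2$, and $|H|=17<37=F(6)$.
\end{rem}

Howe's comparison argument for a single fiber \cite[Thm.~2.9]{Howe} carries over, now without limit conditions when both ends have infinite volume.

\begin{cor}
Suppose $F$, not necessarily convex, satisfies $F\geq\tilde F$ and $F(v_0)=\tilde F(v_0)$ for some positive convex function $\tilde F$. If $(\alpha,\beta)=(0,\infty)$ and $\tilde F(0+)=0$, then the conclusion of Theorem \ref{thm:main}(1) holds for $V=v_0$. If $(\alpha,\beta)=\R$, then the conclusion of Theorem \ref{thm:main}(3) holds at $v_0$.
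\end{cor}

\begin{proof}
Multiply $\Psi_S$ by $\tilde F/F$. This preserves volumes and the area of the fiber at $v_0$, and increases no area or vertical area. Apply Theorem \ref{thm:main} to the new density.
\end{proof}

\section{Radial densities on $\R^n-\{0\}$}\label{sec:radial}

For $n\geq2$, take $Z=(0,\infty)$, $g(r)=r$ and $L=S^{n-1}$. The fibers are the spheres about the origin, the two ends are the origin and infinity, and vertical surface area is also called tangential surface area.

\begin{thm}[{cf.\ \cite[Thm.~3.1]{Howe}}]\label{thm:radial}
Give $\R^n-\{0\}$ continuous radial densities $\Psi_S$ and $\Psi_V$ for which the area of the sphere of radius $r$ is a convex function of the signed volume between the radii $1$ and $r$.
\begin{enumerate}
\item Suppose the total volume is infinite, and one end has finite volume and sphere areas tending to $0$. Then the spheres about the origin, bounding volume at that end, minimize tangential surface area for their volume and are uniquely isoperimetric.
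\item Suppose the total volume is finite and sphere areas tend to $0$ at one end. Then the spheres bounding at most half of the volume at that end minimize tangential surface area among boundaries of finite area enclosing the same volume. They are the only isoperimetric hypersurfaces.
\item Suppose both ends have infinite volume. Then each sphere about the origin minimizes tangential surface area, and uniquely minimizes surface area, among hypersurfaces bounding net volume zero with it.
\end{enumerate}
\end{thm}

\begin{proof}
Only the integral hypothesis of Theorem \ref{thm:main}(2) needs checking. The function $f(r)=r^{n-1}\Psi_S(r)$ is proportional to sphere area, so it increases away from the end where it tends to $0$. It therefore has a positive lower bound near the other end, and $\int\Psi_Sr^{n-2}\,dr=\int f\,dr/r$ diverges there, whether that end is $0$ or $\infty$.
\end{proof}

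\begin{example}
Let $\Psi_V=r^{-n}$ and $\Psi_S=r^k$, with $k\in\R$. Then $v$ is a multiple of $\log r$, and $F$ is a multiple of $e^{cv}$ for some constant $c$, hence convex. So Theorem \ref{thm:radial}(3) applies for every $k$. The limit conditions of \cite[Thm.~3.1(3)]{Howe} hold only for $k=1-n$.
\end{example}

\end{document}
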